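\documentclass[11pt, reqno]{amsart}
\usepackage{lmodern}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BG}{\mathbb{G}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\KC}{\mathcal{KC}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\FX}{\mathfrak{X}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\Mbar}{\overline{M}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Ext}{Ext}
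\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\val}{val}

\begin{document}
\title[Elliptic curves in varieties of $K3^{[n]}$-type]
{Elliptic curves of minimal degree in varieties of $K3^{[n]}$-type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a general polarized hyper-K\"ahler variety of $K3^{[n]}$-type, of arbitrary degree and divisibility. For $n\le 9$ and $n=11$ we prove the conjecture of Nesterov and Oberdieck that the moduli space of elliptic curves of minimal degree in $X$ has pure dimension one. For $n\le 7$ this space is generically reduced, and Gromov--Witten theory computes the actual number of curves with a given general $j$-invariant. For example, the number is $23760$ for double EPW sextics and $2396520$ for Debarre--Voisin fourfolds.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Moduli of elliptic curves}
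Let $(X,H)$ be a general polarized hyper-K\"ahler variety. Let $\beta\in H_2(X,\BZ)$ be the primitive class which the Beauville--Bogomolov form identifies with a positive multiple of $H$. It is not a sum of two curve classes, and we call the curves in class $\beta$ \emph{curves of minimal degree}.

Let $M_{1,0}(X,\beta)$ be the space of stable maps of class $\beta$ from smooth curves of genus $1$. Its points are the \emph{elliptic curves} of class $\beta$, by which we mean irreducible curves of geometric genus $1$. By the reduced obstruction theory each of its components has dimension at least $1$.

\begin{conj}[Nesterov--Oberdieck \cite{NO}]\label{Conj}
For very general $(X,H)$ the space $M_{1,0}(X,\beta)$ has pure dimension $1$.
\end{conj}

The space is allowed to be empty, and it is empty for one family of generalized Kummer fourfolds \cite{NO}. The conjecture holds for K3 surfaces. The main theorem of \cite{NO} establishes it for the Fano variety of lines of a cubic fourfold, by identifying the curves with cubic cones. To our knowledge no other case of dimension at least four has been proven. The analogous statement in genus $0$ holds in general \cite[Prop.~2.1]{OSY}.

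Our first result does not depend on a projective model and covers all polarizations.

\begin{thm}\label{ThmA}
Let $2\le n\le 9$ or $n=11$. Let $(X,H)$ be general in any component of the moduli space of polarized varieties of $K3^{[n]}$-type. Then:
\begin{enumerate}
\item[a)] For every $j\in\BC$, only finitely many elliptic curves of class $\beta$ have normalization with $j$-invariant $j$.
\item[b)] $M_{1,0}(X,\beta)$ has pure dimension $1$.
\item[c)] Only finitely many rational curves of class $\beta$ are singular.
\end{enumerate}
\end{thm}

\subsection{Counting elliptic curves}
Let $n_{X,j}$ be the number of curves in Theorem~\ref{ThmA}(a). Consider the reduced Gromov--Witten invariants
\[
N_X=\int_{[\Mbar_{1,1}(X,\beta)]^{\mathrm{vir}}}\frac{\mathrm{ev}^*H}{H\cdot\beta}\cup p^*[\mathrm{pt}],
\qquad
C_X=\int_{[\Mbar_{0,1}(X,\beta)]^{\mathrm{vir}}}\frac{\mathrm{ev}^*c(T_X)}{1-\psi_1},
\]
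where $p$ is the forgetful map to $\Mbar_{1,1}$. By \cite[Prop.~1.2]{NO} one has $n_{X,j}=\frac12(N_X-C_X)$ for general $j$ under two hypotheses: $M_{1,0}(X,\beta)$ is generically reduced of pure dimension $1$, and all rational curves of class $\beta$ are nodal. In the proof \cite[Sec.~2.1]{NO} the second hypothesis serves only to ensure that every map $\p^1\to X$ of class $\beta$ is an immersion, that is, has nowhere vanishing differential. We verify the hypotheses in this form.

\begin{thm}\label{ThmB}
Let $(X,H)$ be as in Theorem~\ref{ThmA} with $n\le 7$. Then:
\begin{enumerate}
\item[a)] Every map $\p^1\to X$ of class $\beta$ is an immersion.
\item[b)] $M_{1,0}(X,\beta)$ is generically reduced.
\item[c)] $n_{X,j}=\frac12(N_X-C_X)$ for general $j$.
\end{enumerate}
\end{thm}

For $n=2$ the right hand side in (c) is evaluated in terms of modular forms in \cite[Sec.~2.3]{NO}.

\begin{cor}
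The modular formula of \cite{NO} gives the actual number $n_{X,j}$, for general $j$, on the general member of every family of polarized fourfolds of $K3^{[2]}$-type.
\end{cor}

The first values, taken from \cite[Table~2]{NO}, are listed in Table~\ref{Table}. The squares $\frac32$, $2$ and $\frac{11}2$ correspond to Fano varieties of lines, double EPW sextics and Debarre--Voisin fourfolds. Theorem~\ref{ThmA} also confirms part of the ideal geometry assumed in \cite{COT}.

\begin{table}[ht]
{\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$(\beta,\beta)$ & $\frac32$ & $2$ & $\frac72$ & $4$ & $\frac{11}2$ & $6$\\
\hline
$n_{X,j}$ & $3780$ & $23760$ & $129600$ & $470880$ & $2396520$ & $6629040$\\
\hline
\end{tabular}}
\medskip
\caption{Numbers of elliptic curves in $K3^{[2]}$-type.}\label{Table}
\end{table}

We do not prove Conjecture~\ref{Conj} for $n=10$ or $n\ge12$. We also do not prove that $M_{1,0}(X,\beta)$ is smooth at every point.

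\subsection{The Fano variety of lines}
For a general Fano variety of lines, \cite[Thm.~1.3]{NO} shows that the curves of class $\beta$ and arithmetic genus $1$ form a smooth curve $\Sigma$ of genus $631$ with one or two components. Its $3780$ nodal members were counted in \cite{GK}. The number of components can be deduced quickly from work of Bricalli, Favale and Pirola \cite{BFP}.

\begin{prop}\label{PropFano}
The curve $\Sigma$ is connected.
\end{prop}

\subsection{Plan of the paper}
We specialize $X$ to the relative compactified Jacobian $\pi:X_0\to|L|$ of a K3 surface $(S,L)$ of genus $n$, in such a way that curves of class $\beta$ project to lines. The model for this is the degeneration to an elliptic K3 surface used by Bryan--Leung \cite{BL} and Chen \cite{Chen}. As in \cite{Chen}, we exploit the fact that the deformation destroys the fibration. We show that the action variables of $\pi$ nevertheless survive as multivalued functions. This forces the limit of an elliptic curve to lie over a very special line.

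Section~\ref{SecK3} studies these special lines. It is the source of the restrictions on $n$. Section~\ref{SecDeg} constructs the degeneration and proves Theorems~\ref{ThmA} and \ref{ThmB}(a). Section~\ref{SecTrans} completes the proof of Theorem~\ref{ThmB}, and Section~\ref{SecFano} proves Proposition~\ref{PropFano}.

\subsection{Conventions}
We work over $\BC$. \emph{General} means in a dense Zariski open set. \emph{Very general} means outside countably many locally closed analytic subsets of positive codimension. Nodal curves may be smooth, and $\tilde C$ is the normalization of $C$.

\section{Curves on K3 surfaces}\label{SecK3}
\subsection{Overview}
From now on $2\le n\le9$ or $n=11$. Let $\CK$ be the $19$-dimensional moduli stack of primitively polarized K3 surfaces $(S,L)$ with $L^2=2n-2$, such that all members of $|L|$ are integral and
\begin{equation}\label{van}
H^0(S,\Omega_S\otimes L)=0.
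\end{equation}
The vanishing holds for general $(S,L)$. Indeed, by \cite[Sec.~5]{Bea} it is equivalent to the general curve of genus $n$ being a member of such a system $|L|$, which is a theorem of Mori and Mukai \cite{MM,Muk}.

A symplectic form on $S$ identifies the tangent space of $|L|$ at $C$ with $H^0(C,\omega_C)$. Thus a non-zero $\omega\in H^0(C,\omega_C)$ determines a pencil through $C$. Let $\KC$ be the smooth stack of pairs $(S,C)$ with $(S,L)\in\CK$ and $C\in|L|$. The next lemma follows \cite{Bea}; compare also \cite{FKPS}.

\begin{lemma}\label{versal}
The map from $\KC$ to the deformation space $\Def(C)$ is smooth at every point $(S,C)$.
\end{lemma}
\begin{proof}
Both spaces are smooth. By \eqref{van} and Serre duality $H^2(T_S(-C))=0$, so $H^1(T_S)\to H^1(T_S|_C)$ is onto. Hence for each class in $\Ext^1(\Omega_C,\CO_C)$ there is a class in $H^1(T_S)$ with the same image in $H^1(T_S|_C)$. The embedding $C\subset S$ extends to the two corresponding first order deformations.
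\end{proof}

Recall that $\Def(C)$ is smooth over the product of the deformation spaces of the singular points, and that the fibers are the locally trivial deformations. Let $\mu$ and $m$ be the sums of the Milnor numbers and of the modalities of these points. Then $b_1(C)=2n-\mu$, and the equisingular stratum has codimension $\mu-m$ \cite{Gab}. So $\mu-m\le n$ for all $C\in|L|$ if $S$ is very general. By Arnold's classification \cite{Arn}, a plane curve singularity which is not simple has $\mu-m\ge8$, and one of modality at least $2$ has $\mu-m\ge13$. Therefore, on a very general $S$,
\begin{equation}\label{mod}
m\le1,\qquad\text{and } m=0 \text{ if } n\le7.
\end{equation}

\subsection{Exact differentials}
The map $H^1(C,\BC)\to H^1(C,\CO_C)$ and Serre duality define a pairing $\langle\gamma,\omega\rangle$ between $H^1(C,\BC)$ and $H^0(C,\omega_C)$. We call $\omega$ \emph{exact} if $\langle\gamma,\omega\rangle=0$ for all $\gamma$.

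\begin{prop}\label{exact}
Let $S$ be very general. Up to scaling $\omega$, there are at most countably many pairs $(C,\omega)$ with $C\in|L|$ and $\omega\neq0$ exact. There are none if $n\le7$.
\end{prop}
\begin{proof}
Consider the deformations of a pair $(C,\omega)$ with $\omega\ne0$ which are locally trivial on $C$. We claim that the period map $\langle-,\omega\rangle$ from this space to $H^1(C,\BC)^\vee$ is a submersion. Suppose $\gamma$ annihilates the image of its differential. Varying $\omega$ shows that $\gamma$ vanishes in $H^1(C,\CO_C)$. Hence $\gamma$ is the additive monodromy of a multivalued holomorphic function $g$ on $C$. Now apply the Schiffer variation $w^{-1}\partial_w$ at a smooth point with coordinate $w$. Up to a non-zero constant, the derivative of $\langle\gamma,\omega\rangle$ is $\Res_{w=0}(w^{-1}g'(w)\,\omega)$. This vanishes at every smooth point, so $dg=0$ and $\gamma=0$.

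The triples $(S,C,\omega)$ form a space of dimension $19+2n$. By the claim and Lemma~\ref{versal}, the exact triples of a given singularity type have codimension at least $(\mu-m)+(2n-\mu)$. Over a very general $S$ they therefore have dimension at most $m$. They are invariant under scaling $\omega$, so we conclude by \eqref{mod}.
\end{proof}

\begin{rmk}
A curve of arithmetic genus $8$ with a quadruple point has $b_1\le7$, and so carries a non-zero exact differential. This is why our proof of Theorem~\ref{ThmB} stops at $n=7$.
\end{rmk}

\subsection{Fixed quotients of the Jacobian}
We use a simple case of an argument of van Geemen and Voisin \cite{vGV}.

\begin{lemma}\label{hodge}
Let $T$ be the primitive second rational cohomology of a very general polarized K3 surface or variety of $K3^{[n]}$-type. Let $E$ be an elliptic curve and $B$ a smooth projective curve. Then all morphisms of Hodge structures
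\[
T\to H^1(E)\otimes H^1(B),\qquad H^1(E)(-1)\to T\otimes H^1(B)
\]
vanish.
\end{lemma}
\begin{proof}
The Hodge group of $T\oplus H^1(E)$ lies in $\mathrm{SO}(T)\times\mathrm{SL}_2$ and surjects onto $\mathrm{SO}(T)$. The latter group is almost simple of dimension greater than $3$, so the Hodge group contains $\mathrm{SO}(T)\times1$. Hence $T\otimes H^1(E)$ is irreducible. Its $(3,0)$-part is non-zero, so it has no non-zero morphism to $H^1(B)(-1)$. Both claims follow by duality.
\end{proof}

The next statement is related to the absence of isotrivial families of smooth curves in $|L|$, for which see \cite{CG}. Here we fix only one factor of the Jacobian and allow singular curves.

\begin{prop}\label{fixed}
Let $S$ be very general, and let $G$ be any elliptic curve or $\BG_m$. At most countably many $C\in|L|$ admit a non-trivial homomorphism $\Pic^0(C)\to G$.
\end{prop}
\begin{proof}
Such a homomorphism is given by a map $\tilde C\to G$ if $G$ is elliptic. If $G=\BG_m$ it is given by a rational function on $\tilde C$ whose divisor pushes forward to zero on $C$. These data are parametrized by countably many varieties. So if the claim fails, there is a smooth connected affine curve $B$ and a non-constant family $\CC\subset S\times B$ of members of $|L|$ with a non-trivial homomorphism $\Pic^0(\CC/B)\to G$. We may assume that the pair $(S\times B,\CC)$ is topologically locally trivial over $B$. Let $C$ be a fiber. Dualizing the homomorphism gives a monodromy invariant Hodge substructure
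\[
N\subset H_1(C,\BQ)(-2)=H^3_C(S,\BQ),\qquad N\cong H^1(G)(-1)\ \text{ or }\ \BQ(-2).
\]

Let $W=(S\times B)\setminus\CC$ and consider the exact sequence of mixed Hodge structures
\[
H^2(W)\to H^3_{\CC}(S\times B)\to H^2(S)\otimes H^1(B).
\]
By the Leray spectral sequence the middle term surjects onto the invariants $H^3_C(S)^{\mathrm{inv}}$, and the kernel maps isomorphically onto $L\otimes H^1(B)$. With $T=H^2(S)/\BQ L$ we obtain an exact sequence
\[
H^2(W)\to H^3_C(S)^{\mathrm{inv}}\to T\otimes H^1(B).
\]
The second map kills $N$. In weight $3$ this is Lemma~\ref{hodge}, and in weight $4$ it holds because $T$ has no Hodge classes. By strictness, a non-zero element of $F^2N$ lifts to $F^2H^2(W)$.

The lift is a closed logarithmic $2$-form on $W$, so it has at most a simple pole along $\CC$. In a local coordinate $b$ on $B$ write it as $\sigma_b+\theta_b\wedge db$. Then $\theta_b\in H^0(\Omega_S(C_b))=0$. Closedness now says that $\sigma_b$ is independent of $b$. But $\sigma_b$ has non-zero residue, so its polar curve is $C_b$, which moves. This is a contradiction.
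\end{proof}

\subsection{Covers of elliptic curves}
If $C\in|L|$ is nodal, the tangent space to its equisingular stratum in $|L|$ is $H^0(\omega_{\tilde C})$. Let $\mathrm{ks}:H^0(\omega_{\tilde C})\to H^1(T_{\tilde C})$ be the Kodaira--Spencer map.

\begin{prop}\label{generic}
Let $n\le7$, fix an elliptic curve $E$, and let $S$ be very general. Let $C\in|L|$, let $\varphi:\tilde C\to E$ be non-constant, and let $\ell$ be the pencil determined by $\omega=\varphi^*dz$.
\begin{enumerate}
\item[a)] $C$ is nodal. If $p,q\in\tilde C$ lie over a node, then $\omega$ is non-zero at $p$ and $q$, and $\varphi(p)-\varphi(q)\notin E[2]$.
\item[b)] The map $H^0(\omega_{\tilde C})\to H^1(\CO_{\tilde C})$, $\xi\mapsto\mathrm{ks}(\xi)\cdot\omega$, is injective.
\item[c)] The other members of $\ell$ are nodal, and are smooth at the base points.
\end{enumerate}
\end{prop}
\begin{proof}
Let $g$ be the genus of $\tilde C$. The contraction $\omega:H^1(T_{\tilde C})\to H^1(\CO_{\tilde C})$ is onto. Hence $\varphi$ deforms precisely over a smooth locus of codimension $g$ in $\Def(\tilde C)$. By \eqref{mod} the singularities of $C$ are simple. So its stratum in $\KC$ is smooth over $\Def(\tilde C)$ and has codimension $\mu\ge n-g$, with equality only if $C$ is nodal. It follows that over a very general $S$ only nodal curves occur.

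The triples $(S,C,\varphi)$ with $C$ nodal, taken up to translation of $E$, form a countable union $\CN$ of smooth spaces of dimension $19$. By Lemma~\ref{versal} we can move the branch points of $\varphi$ and the preimages of the nodes freely in $\CN$. Thus on a dense open subset of $\CN$ condition (a) holds and $\omega$ has only simple zeros. The complement does not dominate $\CK$. Part (b) says that $\CN\to\CK$ is unramified over $S$, which holds by Sard's theorem.

Let $s,s'$ span the pencil, with $C=\{s=0\}$. The section $s'$ has a simple zero on each branch of $C$ through a base point. So the other members are smooth there. It remains to show that $w=s'/s$ has only non-degenerate critical points on $S\setminus C$, for a dense open subset of $\CN$. We do this by varying $S$ while keeping $(C,\varphi)$ fixed.

By \cite{Muk} we may assume that $S=\{F_1=\dots=F_r=0\}$ is a complete intersection in a variety $G$, as follows:
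\begin{itemize}
\item for $n=2$, a sextic in $\p(1,1,1,3)$;
\item for $n=3,4,5$, of type $(4)$, $(2,3)$, $(2,2,2)$ in $\p^n$;
\item for $n=6$, of type $(1,1,1,2)$ in $\mathrm{Gr}(2,5)$;
\item for $n=7$, a linear section of the spinor tenfold.
\end{itemize}
We add arbitrary multiples of $s$ to the $F_i$. In the chart $s=1$ this allows us to add any constant to each $F_i$, and any affine linear function to those $F_i$ which are not linear.

On the total space of this family consider the section $dw$ of the relative cotangent bundle. By Sard's theorem it suffices to show that it is transverse to zero along a general member. At a zero $x$ write $dw=\sum\lambda_idF_i$ on $T_xG$, and let $Q$ be the Hessian at $x$ of $h=w-w(x)-\sum\lambda_iF_i$ on $G$. The derivative of our section along a tangent vector $(\dot x,\dot F_i)$ is
\[
T_xS\ni v\longmapsto Q(\dot x,v)-\sum\lambda_i\,d\dot F_i(v).
\]
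Suppose these functionals all vanish on some $v\ne0$. Taking the $\dot F_i$ constant leaves $\dot x\in T_xG$ arbitrary, so $v\in\ker Q$. Taking $\dot x=0$ shows that $\lambda_i=0$ whenever $F_i$ is not linear. Thus $h=0$ is a hyperplane tangent to $G$ at $x$. This is impossible for $n\le5$.

For $n=6,7$ the dual variety of $G$ is homogeneous. By biduality the singular scheme of every tangent hyperplane section is then a reduced linear space. For $h=0$ its tangent space at $x$ is $\ker Q$, so it contains the line through $x$ in direction $v$. If $n=7$ this line lies in $S$, which is impossible as all members of $|L|$ are integral. If $n=6$ the line lies in the threefold cut out by the linear $F_i$, and the section of this threefold by $s'=w(x)s$ is singular along it. For a fixed threefold there are finitely many such lines, since finitely many members of $\ell$ are singular and all are reduced. A general quadric in our family is tangent to none of them in the chart $s=1$, contradicting $v\in T_xS$.
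\end{proof}

For the rest of the paper we fix $S$ with $\Pic(S)=\BZ L$ satisfying Propositions~\ref{exact} and~\ref{fixed}. If $n\le7$ we also require Proposition~\ref{generic} for all $E$ with $j(E)\in\BQ$.

\section{Degeneration to a Lagrangian fibration}\label{SecDeg}
\subsection{The family}
Let $X_0$ be the moduli space of stable sheaves on $S$ with Mukai vector $v_0=(0,L,\chi)$. Let $\pi:X_0\to\p=|L|$ be the support map. Its fiber $J_b$ is the compactified Jacobian of the curve $C_b$. Under $H^2(X_0,\BZ)=v_0^\perp$ the class $\mathsf p=\pi^*\CO(1)$ is $\pm(0,0,1)$.

We use the following results of Arinkin \cite{Ari} for integral curves with planar singularities. The Poincar\'e bundle gives an isomorphism
\[
\Pic^0(C_b)\to\Pic^0(J_b)=\Pic^\tau(J_b),\qquad Q\mapsto\CP_Q,
\]
inverse to pullback along an Abel map. Moreover $H^*(J_b,\CP_Q)=0$ for $Q\not\cong\CO$. We accordingly identify $H^1(J_b)$ with $H^1(C_b)$, with coefficients in $\BZ$, $\BC$ or $\CO$. By Serre duality $R^1\pi_*\CO_{X_0}=\Omega_\p$.

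\begin{lemma}\label{lattice}
Let $(X,H)$ be polarized of $K3^{[n]}$-type. For a suitable $\chi$ there is a parallel transport from $X$ to $X_0$ after which $H$ is an algebraic class in the positive cone and $\mathsf p\cdot\beta=1$.
\end{lemma}
\begin{proof}
Write $H^2(X,\BZ)=v^\perp$ using Markman's embedding into the Mukai lattice \cite[Sec.~9]{Mar}. Then $\beta=(w,-)$ for some $w$, and $\BZ v+\BZ w$ is saturated because $\beta$ is primitive. Choose $\chi$ and $e$ so that $v_0$ and $w_0=(1,0,e)$ have the same Gram matrix as $v$ and $w$. By \cite[Thm.~1.14.4]{Nik} there are isometries of Mukai lattices sending $(v,w)$ to $\pm(v_0,w_0)$. Choose the sign so that $H$ is sent to the positive cone. The orthogonal complement of $v_0,w_0$ contains a hyperbolic plane. Acting by $-1$ on it if necessary, we make the induced isometry $v^\perp\to v_0^\perp$ orientation preserving. It is then a parallel transport operator \cite[Thm.~9.8]{Mar}. Finally $\mathsf p\cdot\beta=\pm1$, and the sign is positive because $\mathsf p$ is nef.
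\end{proof}

Let $\alpha$ be an ample class on $X_0$ and put
\[
\kappa=\alpha-(\alpha\cdot\beta)\mathsf p\in H^1(\Omega_{X_0})\cong H^1(T_{X_0}).
\]
This class is orthogonal to $H$. Choose a disc in $\Def(X_0,H)$ through the origin, tangent to $\kappa$ and containing a very general point. Let $\CX$ be the family over it, and let $t$ be the coordinate. For small $t\ne0$ the class $H$ is ample on $X_t$. The pairs $(X_t,H)$ lie in the component of $(X,H)$ \cite[Cor.~7.4]{Mar} and are Zariski dense in it. All but countably many satisfy Lemma~\ref{hodge}.

Let $K$ be the algebraically closed field of convergent Puiseux series in $t$. The family defines a projective variety $X_K$, which is a geometric generic member of the component. The assertions of Theorems~\ref{ThmA} and~\ref{ThmB}(a,b) are constructible conditions, so it suffices to prove them for $X_K$.

\subsection{Action variables}
Let $U\subset\p$ be a small ball around a point $b$. Let $\FX_U$ be the space $\pi^{-1}(U)$ with the sheaf of rings $\varprojlim\CO_\CX/t^k$. For $g\in\CO(U)$ choose local lifts $g_\alpha$ of $\pi^*g$ to $\FX_U$, and put
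\[
\delta g=[(g_\alpha-g_{\alpha'})/t]\in H^1(\FX_U,\CO).
\]
Note that $t\,\delta g=0$. Modulo $t$ and up to sign, $\delta g$ is the contraction of $\kappa$ with $\pi^*dg$. This contraction is a homomorphism $\Omega_\p\to R^1\pi_*\CO_{X_0}=\Omega_\p$, the one considered by Matsushita \cite{Mat}. It is non-zero because $\kappa$ is ample on the smooth fibers. As $\Omega_\p$ is simple, it is a non-zero scalar. After rescaling $t$ we have
\begin{equation}\label{first}
\delta g\equiv dg \pmod t.
\end{equation}

\begin{lemma}\label{key}
The map $\delta:\CO(U)\to H^1(\FX_U,\CO)$ is surjective.
\end{lemma}
\begin{proof}
Let $d_1$ be the Bockstein operator on $H^*(\pi^{-1}U,\CO_{X_0})$ defined by the first order deformation. It is a derivation, and it kills all classes which lift to $\FX_U$. By \eqref{first} we have $d_1g=dg$ and $d_1(dg)=0$. So on $H^1=\Omega^1(U)$ it is the exterior derivative followed by the cup product $\Omega^2(U)\to H^2$. The cup product is injective, as one sees on the smooth fibers.

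Hence the reduction of any class on $\FX_U$ is a closed form, and so equals $dg$ for some $g$. Use \v{C}ech cochains for a fixed Stein cover. Every cocycle $c$ can then be written as $c=t^{-1}\partial\tilde g_0+tc_1$, where the cochain $\tilde g_0$ lifts a function $g_0\in\CO(U)$ and $c_1$ is a cocycle. Iterating gives $c=t^{-1}\partial(\sum t^i\tilde g_i)$, so $[c]=\delta g_0$.
\end{proof}

Let $\gamma\in H^1(C_b,\BC)=H^1(\pi^{-1}U,\BC)$. By the lemma its image in $H^1(\FX_U,\CO)$ equals $\delta z_\gamma$ for some $z_\gamma\in\CO(U)$, and
\begin{equation}\label{action}
dz_\gamma(\omega)=\langle\gamma,\omega\rangle\qquad\text{for } \omega\in T_c\p,\ c\in U.
\end{equation}
Thus the action variable $z_\gamma$ lifts to a multivalued function $Z_\gamma$ on $\FX_U$ with additive monodromy $t\gamma$. The relative differential $dZ_\gamma$ is single valued.

\subsection{Limits of curves}
Let $f:\Gamma\to X_K$ be a map of class $\beta$ from an irreducible nodal curve of arithmetic genus at most $1$. By Hironaka's Chow lemma $\CX$ becomes projective after a modification of its central fiber. So after a base change $t=\tau^k$ the map extends to $f:\Gamma_R\to\CX$, where $\Gamma_R$ is a projective nodal curve over $R=\BC[[\tau]]$. We make further base changes without mention.

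Since $\mathsf p\cdot\beta=1$, one component of the special fiber $\Gamma_0$ maps isomorphically onto a line $\ell\subset\p$, and $\pi f$ contracts the others. We identify this component with $\ell$ and call it the \emph{limit line}. For $c\in\ell$ the fiber $V_c=(\pi f)^{-1}(c)$ is a point, or a connected curve meeting $\ell$ once. The arithmetic genera of the $V_c$ add up to that of $\Gamma$.

Let $\hat V_c$ be the completion of $\Gamma_R$ along $V_c$, and put
\[
A_c=H^0(\hat V_c,\CO),\qquad M_c=H^1(\hat V_c,\CO).
\]
A large multiple of a section through a general point of $\ell$ contracts all $V_c$. By the theorem on formal functions, $A_c$ is a completed local ring of the contracted surface and $M_c$ has finite length. Let $a$ be a coordinate on $\ell$ at $c$. Multiplication by $\tau$ gives an exact sequence
\begin{equation}\label{seq}
0\to A_c/\tau\to\BC[[a]]\xrightarrow{\ \delta'\ }M_c\xrightarrow{\ \tau\ }M_c\to H^1(V_c,\CO)\to0.
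\end{equation}
A bar will denote restriction to $\ell$. By \eqref{seq}, an element of $A_c[1/\tau]$ without a pole along $\ell$ lies in $A_c$.

If $p_a(V_c)=0$, then $M_c=0$ and $A_c=R[[x]]$ for any $x$ with $\bar x$ of order one. If $p_a(V_c)=1$, then $M_c\cong R/\tau^m$ for some $m\ge1$. In that case $A_c/\tau$ is a subring of codimension one, so
\begin{equation}\label{cusp}
A_c/\tau=\BC[[a^2,a^3]],\qquad \delta'(h)=h'(0)\,\epsilon,
\end{equation}
where $\epsilon$ generates $\tau^{m-1}M_c$.

\begin{prop}\label{limit}
a) Suppose $p_a(V_b)=1$, and let $\omega$ span $T_b\ell$. Consider
\[
f^*:\Pic^0(C_b)=\Pic^0(J_b)\to\Pic^0(V_b).
\]
If $f^*$ is trivial, then $\omega$ is exact. Otherwise the differential of $f^*$ is proportional to $\omega\in H^1(C_b,\CO)^\vee$, and $M_b\cong R/t$.

b) If $\Gamma=\p^1$ and $f$ is not an immersion, then the tangent direction of $\ell$ at some point is exact.
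\end{prop}
\begin{proof}
(a) For $g\in\CO(U)$, the definitions of $\delta$ and $\delta'$ and \eqref{cusp} give, after scaling $\omega$,
\begin{equation}\label{compare}
dg(\omega)\,\epsilon=\delta'(g|_\ell)=\tau^{k-1}f^*\delta g.
\end{equation}
If the homomorphism is trivial, so is the pullback $H^1(J_b,\BZ)\to H^1(V_b,\BZ)$. Then $f^*\delta z_\gamma=0$ for all $\gamma$, and $\omega$ is exact by \eqref{action} and \eqref{compare}.

Otherwise, by \eqref{first}, some $f^*\delta g$ is non-zero in $H^1(V_b,\CO)$ and hence generates $M_b$. It is killed by $t$, so $m\le k$. The left side of \eqref{compare} is non-zero for some $g$, so $m\ge k$. Thus $\tau^{k-1}$ maps $H^1(V_b,\CO)$ isomorphically onto $\BC\epsilon$, and \eqref{compare} is the claimed proportionality.

(b) Let a point of $\Gamma$ specialize to $V_c$, and suppose that $T_c\ell$ is not exact. Choose $\gamma$ with $dz_\gamma$ non-zero on $T_c\ell$, and normalize $z_\gamma(c)=0$. As $V_c$ is simply connected, $x=f^*Z_\gamma$ lies in $A_c$, and $A_c=R[[x]]$. So $f^*dZ_\gamma=dx$ does not vanish at the given point.
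\end{proof}

Part (b) and Proposition~\ref{exact} prove Theorem~\ref{ThmB}(a).

\subsection{Proof of Theorem~\ref{ThmA}}
Part (b) follows from (a) and the lower bound on the dimension. A singular rational curve is the image of a nodal cubic, or of a map from $\p^1$ which is not an immersion. So if (a) or (c) fails for $X_K$, there is a one-parameter family of maps of class $\beta$, sweeping out a surface $Y\subset X_K$, of one of two kinds:
\begin{itemize}
\item maps from a curve of arithmetic genus $1$ with fixed $j\in K\cup\{\infty\}$;
\item maps from $\p^1$ which are not immersions.
\end{itemize}
For the first kind, $\Pic^0(V_b)$ is an elliptic curve or $\BG_m$. It is determined by the limit of $j$, and so is the same for all members. A given $\Pic^0(C_b)$ has only countably many homomorphisms to it. Hence for either kind, Propositions~\ref{exact}, \ref{fixed} and~\ref{limit} show that the members of the family have only countably many limit lines.

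The family is defined over a finite extension of the field of meromorphic germs in $t$. After a base change it gives surfaces $Y_t\subset X_t$ for small $t\ne0$, each dominated by a blow-up of a product $E\times B$ or $\p^1\times B$. For very general $t$, Lemma~\ref{hodge} shows that $H^\perp\subset H^2(X_t,\BQ)$ pulls back to zero on this blow-up. Since $\mathsf p-H/(H\cdot\beta)$ lies in $H^\perp$, we get
\[
\mathsf p^2\cdot[Y_t]=\frac{H^2\cdot[Y_t]}{(H\cdot\beta)^2}>0.
\]
Let $Y_0\subset X_0$ be the limit cycle. Then $\mathsf p^2\cdot[Y_0]>0$, so $\pi(Y_0)$ contains a surface.

On the other hand, by curve selection every point of $Y_0$ is the limit of a $K$-point in any prescribed dense open subset of $Y$. We may take this point on a member of the family. So $\pi(Y_0)$ is covered by the countably many limit lines, a contradiction. \qed

\section{Transversality}\label{SecTrans}
\subsection{Overview}
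In this section $n\le7$. We prove the following.

\begin{prop}\label{rigid}
Let $f:\Gamma\to X_K$ be a map of class $\beta$ from a smooth curve of genus $1$ with $j(\Gamma)\in\BQ$. Then $h^0(\Gamma,f^*T_{X_K})=1$.
\end{prop}

The tangent space of $M_{1,0}(X_K,\beta)$ at such a point has dimension at most $h^0(f^*T_{X_K})-h^0(T_\Gamma)+h^1(T_\Gamma)=1$. By Theorem~\ref{ThmA} every component is a curve dominating the $j$-line, and so contains such a point. This gives Theorem~\ref{ThmB}(b). Part (c) then follows from \cite[Prop.~1.2]{NO}, as explained in the introduction.

Let $E$ be the complex elliptic curve with $j(E)=j(\Gamma)$. It is a component of $V_b$ for a unique $b\in\ell$. By Propositions~\ref{exact} and~\ref{limit} the homomorphism $\Pic^0(C_b)\to\Pic^0(V_b)=E$ is non-trivial. It is induced by a map $\varphi:\tilde C_b\to E$, and $\ell$ is the pencil determined by $\omega=\varphi^*dz$. So Proposition~\ref{generic} applies. In particular all $C_c$ with $c\in\ell$ are nodal, and the general one is smooth.

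Let $c\in\ell$ and let $U$ be a small ball around it. We use two kinds of classes in $H^1(C_c,\BC)$.
\begin{itemize}
\item A form $\alpha\in H^0(\omega_{\tilde C_c})$ is the differential of a multivalued function on $C_c$. Its monodromy $\gamma_\alpha$ satisfies $dz_{\gamma_\alpha}(c)=0$.
\item A node $\nu$ has an integral class $\gamma_\nu$, whose $\BZ$-cover unrolls the node. Let $\Delta_\nu\subset U$ be the smooth divisor where the node persists. Along $\Delta_\nu$ the form $dz_{\gamma_\nu}$ is a multiple of the residue at the node. So we may normalize $z_\nu=z_{\gamma_\nu}$ to be an equation of $\Delta_\nu$.
\end{itemize}
If $c\ne b$, then $z_\nu|_\ell$ vanishes to order one at $c$, because $\nu$ is not a base point. If $c=b$ it vanishes to order two. Indeed, by Proposition~\ref{generic}(a) the pencil has local equation $uv+a(\lambda u+\lambda'v+\cdots)$ with $\lambda\lambda'\ne0$, and the critical value is $-\lambda\lambda'a^2+\cdots$.

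\subsection{Logarithmic forms}
To each node we attach one more closed form. Let $\nu$ be a node of $C_c$, with preimages $p,q$. Let $\FX^\nu\to\FX_U$ be the $\BZ$-cover defined by $\gamma_\nu$, so that $x=Z_{\gamma_\nu}$ is a function on $\FX^\nu$.

We recall the structure of the divisor $\pi^{-1}(\Delta_\nu)$ from \cite{AK}. It has normal crossings, with double locus the smooth space $F$ of sheaves which are not locally free at the node. The fibers of $F\to\Delta_\nu$ are the compactified Jacobians of the partial normalizations $C^\nu$. The normalization of the divisor is a $\p^1$-bundle over $F$ with two disjoint sections, which are glued together. The normal bundle of $F$ in $X_0$ is a sum of two line bundles, which restrict to $\CP_{\CO(p-q)}$ and $\CP_{\CO(q-p)}$ on the fibers. In the $\BZ$-cover the divisor becomes a chain $\bigcup_{j\in\BZ}Y_j$ of copies of the $\p^1$-bundle, with $F_j=Y_{j-1}\cap Y_j\cong F$.

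\begin{lemma}\label{log}
There are constants $c_j=c_0+jt\in t\BC[[t]]$ and decompositions $\operatorname{div}(x-c_j)=D_j^++D_j^-$ into effective Cartier divisors on $\FX^\nu$, such that
\[
D=\sum_{j\ge0}D_j^+-\sum_{j<0}D_j^-
\]
is locally finite and reduces to $\sum(i+1)Y_i$ modulo $t$. Moreover:
\begin{enumerate}
\item[a)] $\CO(D)$ descends to a line bundle $\Lambda$ on $\FX_U$, and $\Lambda|_{J_c}=\CP_Q$ for some $Q\in\Pic^0(C_c)$ whose pullback to $\tilde C_c$ is $\CO(\pm(p-q))$.
\item[b)] There are $g\in\CO(U)$, local lifts $g_\alpha$ and local equations $u_\alpha$ of $D$ such that the forms $dg_\alpha+t\,d\log u_\alpha$ glue to a form $\Theta_\nu$ on $\FX^\nu$. Deck transformations change $\Theta_\nu$ by integral combinations of the $t\,d\log(x-c_j)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $n\ge2$, the bundle $\CO(p-q)$ is non-trivial on each $C^\nu$. By Arinkin's vanishing theorem the normal and conormal bundles of $F$ have no cohomology. In particular $F$ deforms to a smooth subspace $\FF\subset\FX_U$.

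All functions on $\FF$ lie in $\BC[[t]]$. Indeed, such a function reduces to the pullback of some $h\in\CO(\Delta_\nu)$. Restricting \eqref{first} to $F$ shows that the first order obstruction to lifting $h$ is, fiberwise, the element
\[
dh\in H^1(C^\nu,\CO)=H^0(\omega_{C^\nu})^\vee=T^*\Delta_\nu.
\]
So $h$ is constant. Subtract it, divide by $t$ and repeat.

Thus $x$ takes a constant value $c_j$ on the lift $\FF_j$ of $\FF$. For a suitable numbering $c_j=c_0+jt$. Then $dx$ defines a section of the conormal bundle of $\FF_j$, which must vanish. Modulo $t$ the function $x$ is locally a product of two coordinates cutting out $F_j$. By Hensel's lemma $x-c_j=uv$ locally along $\FF_j$. This splits $\operatorname{div}(x-c_j)$ into divisors $D_j^+$ and $D_j^-$, reducing to $\sum_{i\ge j}Y_i$ and $\sum_{i<j}Y_i$ respectively. The claims on $D$ follow.

A generator of the deck group sends $D$ to $D-\operatorname{div}(x-c_0)$, so $\CO(D)$ descends. On a smooth fiber $\Lambda$ is the flat bundle with monodromy $z_\nu^{\pm\gamma_\nu}$. Numerical triviality is constant in a flat projective family of integral varieties, so $\Lambda|_{J_c}$ lies in $\Pic^\tau(J_c)$ and equals some $\CP_Q$. Near $F_0$ the divisor $D$ reduces to $Y_0$. Hence $\Lambda|_F$ is one of the two normal line bundles. Since $\CP_Q$ restricts on the fiber of $F$ to the Poincar\'e bundle of $Q|_{C^\nu}$, this proves (a).

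In particular $c_1(\Lambda)=0$ in $H^2(\pi^{-1}U,\BZ)=H^2(J_c,\BZ)$. By the exponential sequence and Lemma~\ref{key}, $\Lambda$ has transition functions $\exp(-(g_\alpha-g_{\alpha'})/t)$ for some $g$. For (b), let $u_\alpha$ be the canonical section of $\CO(D)$ in these trivializations.
\end{proof}

The class $\gamma_\nu$ pulls back to zero on $V_c$. For $c\ne b$ this is clear. For $c=b$ it holds because the corresponding $\BG_m\subset\Pic^0(C_b)$ maps trivially to $E$. So we can lift $\hat V_c$ to $\FX^\nu$ and pull back $x$, $D$ and $\Theta_\nu$.

\subsection{The elliptic tail}
Let $x\in A_b$ be any element with $\bar x$ of order two. We use \eqref{cusp} and Weierstrass preparation. After adding an element of $\tau R$ to $x$ and a base change, we have
\[
A_b=R[[x]][y]/(y^2-x^3-\tau^{4r}e_2x-\tau^{6r}e_3),
\]
where $e_2,e_3\in R$ and one of them is a unit. The weighted blow-up with coordinates $(x/\tau^{2r},y/\tau^{3r})$ is a nodal model. Hence its exceptional cubic is $E$, and it is obtained from $\Gamma_R$ by contracting the other components of $V_b$. We take the point where $E$ meets $\ell$ in this model as origin.

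A form $h\,dx/y$ with $h\in A_b$ is a regular section of the relative dualizing sheaf of this model if and only if $h\in(\tau^r,x,y)$. By duality this ideal is the annihilator of $M_b$. Since $M_b\cong R/t$, we get
\begin{equation}\label{ann}
\tau^r=t,\qquad \Ann(M_b)=(t,x,y).
\end{equation}
Normalize the valuation of $R$ by $\val t=1$. An $R$-point $P$ of $\operatorname{Spec}A_b$ specializes to a point $\bar P\in E$. We have $\bar P\ne0$ if and only if $\val x(P)\ge2$. Otherwise $\val y(P)=\frac32\val x(P)$.

\begin{lemma}\label{abel}
Let $\nu$ be a node of $C_b$ and take $x=f^*Z_{\gamma_\nu}$, shifting $x$ and the $c_j$ as above. The horizontal part of $f^*D$ has the form $\sum_{i=0}^N\pm P_i$ with distinct points $P_i$, where
\[
\val x(P_0)\ge2,\quad\val y(P_0)=3,\qquad
\val x(P_i)=1,\quad\val y(P_i)=\tfrac32\quad(i\ge1).
\]
\end{lemma}
\begin{proof}
Write the horizontal part as $\sum m_PP$. The bundle $f^*\Lambda$ has degree zero on each component of $V_b$, so it descends to the weighted blow-up. Divide its canonical section by a power of $\tau$ and restrict to $E$. By Lemma~\ref{log}(a) and Proposition~\ref{generic}(a),
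\[
\sum m_P\bar P=\pm(\varphi(p)-\varphi(q))\notin E[2].
\]
For each $j$ the divisor $\sum m_PP$ contains, up to sign, a subdivisor of the pair of opposite points with $x=c_j$, and it contains nothing else. At most one $c_j$ has valuation greater than $1$. Since the sum is not $2$-torsion, some $c_j$ has valuation at least $2$, exactly one point $P_0$ of its pair occurs, and $\bar P_0\notin E[2]$. So $\val y(P_0)=3$. All other $c_j$ then have valuation $1$.
\end{proof}

For $c\ne b$ we have $A_c=R[[x]]$, and we put $y=1$. If $\nu$ is a node of $C_c$ we may take $x=f^*Z_{\gamma_\nu}$. Then the horizontal part of $f^*D$ is again $\sum\pm P_i$ with distinct $P_i$.

In both cases, a function $\Phi\in\operatorname{Frac}(A_c)$ without a pole along $\ell$ satisfies
\begin{equation}\label{residue}
\sum_P\Res_P\Big(\Phi\frac{dx}y\Big)\in R,\qquad
\sum_P\Res_P\Big(\Phi\frac{dx}y\Big)\equiv\Res_{a=0}\Big(\bar\Phi\frac{d\bar x}{\bar y}\Big)\pmod\tau,
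\end{equation}
where $P$ runs over the poles of $\Phi$ in $\operatorname{Spec}A_c[1/\tau]$. This follows by taking the trace to $R[[x]]$ and applying Weierstrass division.

\subsection{The horizontal part of a deformation}
Let $s$ be a section of $f^*T_{\CX/R}$ over the generic fiber of $\Gamma_R$, without a pole along $\ell$. It may have poles along the other components of $\Gamma_0$. Its restriction $\bar s$ is a rational section of $f^*T_{X_0}$ on $\ell$. Put $\xi=d\pi(\bar s)$. For each $c\in\ell$ and $\gamma\in H^1(C_c,\BC)$ we have
\begin{equation}\label{dZ}
dZ_\gamma(s)\in A_c,\qquad\overline{dZ_\gamma(s)}=dz_\gamma(\xi).
\end{equation}
Given a node $\nu$ of $C_c$, write $\dot x=dZ_{\gamma_\nu}(s)$. Each $P_i$ is a simple zero of some $x-c_j$. So near $f(P_i)$ the function $u_\alpha$ is $(x-c_j)^{\pm1}$ times a unit, and
\begin{equation}\label{respt}
\Res_{P_i}\Big(d\log u_\alpha(s)\,\frac{dx}y\Big)=\pm\frac{\dot x(P_i)}{y(P_i)}.
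\end{equation}

\begin{lemma}\label{hor}
The section $\xi$ of $T_\p|_\ell$ is regular and vanishes to order at least two at $b$.
\end{lemma}
\begin{proof}
There are no exact differentials, so the $dz_\gamma$ span $T_c^*\p$ for every $c$. Hence $\xi$ is regular by \eqref{dZ}. By \eqref{cusp} we also have
\begin{equation}\label{deriv}
\frac{d}{da}\Big|_{a=0}dz_\gamma(\xi)=0\qquad\text{for all }\gamma\in H^1(C_b,\BC).
\end{equation}

Let $\nu$ be a node of $C_b$. Applying \eqref{residue} and \eqref{respt} to $\Phi=\Theta_\nu(s)$ gives $\sum\pm t\,\dot x(P_i)/y(P_i)\in R$. By Lemma~\ref{abel} the terms with $i\ge1$ have valuation at least $-\frac12$. So does the term with $i=0$, that is,
\begin{equation}\label{small}
\val\dot x(P_0)\ge\tfrac32.
\end{equation}
Thus $\dot x$ is not a unit, and $dz_\nu(\xi(b))=0$. This holds for every node, so $\xi(b)$ lies in the tangent space $H^0(\omega_{\tilde C_b})$ of the equisingular stratum.

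Now take $\gamma=\gamma_\alpha$ with $\alpha\in H^0(\omega_{\tilde C_b})$. Then $b$ is a critical point of $z_\gamma$, and \eqref{deriv} says that its Hessian vanishes on $(\omega,\xi(b))$. By symmetry we may compute this value by differentiating $\langle\gamma,\omega\rangle$ along the stratum in direction $\xi(b)$. Up to a non-zero constant the result is $\int\alpha\wedge(\mathrm{ks}(\xi(b))\cdot\omega)$. It vanishes for all $\alpha$, so $\xi(b)=0$ by Proposition~\ref{generic}(b). Finally \eqref{deriv} now reads $dz_\gamma(\xi'(b))=0$ for all $\gamma$, so $\xi'(b)=0$.
\end{proof}

\subsection{The vertical part}
\begin{lemma}\label{ver}
If $\xi=0$, then $\bar s=0$.
\end{lemma}
\begin{proof}
The tangent space of a smooth fiber $J_c$ is $H^1(C_c,\CO)=T_c^*\p$. So $\bar s$ is a rational section of $\Omega_\p|_\ell=\CO(-2)\oplus\CO(-1)^{n-1}$. It suffices to show that it is regular at every $c\in\ell$.

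\emph{Step 1: a frame of $T_\p$ near $c$.} Choose coordinates $z_1,\dots,z_n$ on $U$ among the $z_\gamma$, with lifts $Z=(Z_1,\dots,Z_n)$. For $g\in\CO(U)$, Taylor expansion defines a multivalued lift $g(Z)$. Let $\Psi$ be one of the forms $dZ_{\gamma_\alpha}$ or $\Theta_\nu$. Its reduction modulo $t$ is $dg$ for some $g\in\CO(U)$. Put
\[
\Psi'=\big(\Psi-d\,g(Z)\big)/t.
\]
Locally $\Psi'$ is the differential of a regular function, plus $d\log u_\alpha$ if $\Psi=\Theta_\nu$. Changing the branch of $Z$ changes $\Psi'$ by a combination of the $dZ_i$ with regular coefficients.

Modulo $t$, these ambiguities and those of Lemma~\ref{log}(b) restrict to zero on the smooth fibers of $\pi$. So $\Psi'$ defines a holomorphic $1$-form on each of them. Pulling back along an Abel map over $U$ gives a holomorphic section $\eta_\Psi$ of the relative dualizing sheaf of the family of curves, that is, a vector field on $U$.

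If $\Psi=dZ_{\gamma_\alpha}$, then $dg(c)=0$. Hence $\eta_\Psi(c)$ is the differential of a multivalued function with monodromy $\gamma_\alpha$, and so equals $\alpha$. If $\Psi=\Theta_\nu$, then $\eta_\Psi(c)$ has residue $\pm1$ at $\nu$ and no residue at the other nodes, because $D$ reduces to $\sum(i+1)Y_i$. Therefore the $\eta_\Psi(c)$ span $H^0(\omega_{C_c})=T_c\p$. Put $\psi=\Psi'(s)$, so that $\bar\psi=\bar s(\eta_\Psi)$. It remains to show that $\bar\psi$ is regular at $c$.

\emph{Step 2: residues.} Since $\xi=0$, all $dZ_\gamma(s)$ lie in $\tau A_c$. So the branches of $\psi$ on $\hat V_c$ differ by sections of $\tau\CO$. Define an ideal $I\subset A_c$ by
\[
I=\begin{cases}
A_c & \text{if } c\ne b,\\
(x,y) & \text{if } c=b,\ \Psi=dZ_{\gamma_\alpha},\\
(x-x(P_0),\,y-y(P_0)) & \text{if } c=b,\ \Psi=\Theta_\nu.
\end{cases}
\]
Let $h\in I$. Then $h$ kills $M_c=H^1(\hat V_c,\CO)$, by \eqref{ann} when $c=b$. So we can correct the branches of $h\psi$ by sections of $\tau\CO$ to a single valued function $\Phi$. It lies in $\operatorname{Frac}(A_c)$, as it becomes regular after multiplication by a power of $\tau$ and finitely many $x-c_j$. We have $\bar\Phi=\bar h\bar\psi$.

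We claim that all residues of $\Phi\,dx/y$ lie in $\tau R$. If $\Psi=dZ_{\gamma_\alpha}$ there are no poles. If $\Psi=\Theta_\nu$, then by \eqref{respt} the residues are
\[
\pm h(P_i)\,\dot x(P_i)/y(P_i).
\]
For $c\ne b$ the claim holds because $\dot x\in\tau A_c$. Let $c=b$. The residue at $P_0$ vanishes. For $i\ge1$, every element of $I$ has valuation at least $1$ at $P_i$, by Lemma~\ref{abel}. This applies to $h$ and to $\dot x-\dot x(P_0)$, so \eqref{small} gives $\val\dot x(P_i)\ge1$. The residue at $P_i$ thus has valuation at least $1+1-\frac32>0$.

By \eqref{residue} we obtain $\Res_{a=0}(\bar\psi\,\bar h\,d\bar x/\bar y)=0$ for all $h\in I$. The forms $\bar h\,d\bar x/\bar y$ run over all of $\BC[[a]]\,da$. For $c=b$ this is because $\bar I=a^2\BC[[a]]$ and $d\bar x/\bar y$ has a double pole. So $\bar\psi$ is regular.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{rigid}]
The sections $s$ without a pole along $\ell$ form a free $R$-module of rank $h^0(f^*T_{X_K})$. Its reduction modulo $\tau$ is the space of all $\bar s$. By Lemmas~\ref{hor} and~\ref{ver} this space embeds in
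\[
H^0(\ell,T_\p|_\ell(-2b))=H^0(\p^1,\CO\oplus\CO(-1)^{n-1})=\BC.
\]
So the rank is at most $1$. The translations of $\Gamma$ give a non-zero section.
\end{proof}

This completes the proof of Theorem~\ref{ThmB}.

\section{The Fano variety of lines}\label{SecFano}
\begin{proof}[Proof of Proposition~\ref{PropFano}]
Let $Y\subset\p^5$ be a general cubic fourfold, and let $W\subset\p^5$ be the locus where the Hessian matrix of its equation has rank at most $4$. We use the following results of \cite[Thms.~C and D, Sec.~4]{BFP}. The locus $W$ is a smooth irreducible surface on which the rank equals $4$. The two families of maximal isotropic subspaces define a connected \'etale double cover $\tilde W\to W$.

By \cite[Secs.~3.1, 3.2]{NO} the curve $\Sigma$ parametrizes cubic cones in $Y$, and the vertex map $\Sigma\to W\cap Y$ is two-to-one. The two cones with vertex $y$ span the two $3$-planes in which the polar quadric of $y$ meets $T_yY$. The polar quadric is defined by the Hessian matrix at $y$. So these $3$-planes are maximal isotropic subspaces. They meet in codimension one, and therefore belong to opposite families.

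Hence $\Sigma$ maps bijectively onto the preimage of $W\cap Y$ in $\tilde W$. This preimage is an ample divisor on an irreducible projective surface, so it is connected.
\end{proof}

\end{document}
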